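\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that Payne's nodal line conjecture fails with six holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  According to a conjecture of Payne, the nodal line of a second
  Dirichlet eigenfunction of a planar domain always reaches the
  boundary. Hoffmann-Ostenhof, Hoffmann-Ostenhof and Nadirashvili
  disproved it by joining a disk to an annulus through a large number
  of passages. Dahne, G\'omez-Serrano and Hou later verified by
  computer a different counterexample with 6 holes. We reprove their
  theorem by showing, with the maximum principle, that 6 passages
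  already suffice in the original construction.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

For a bounded open set $\Omega\subset\mathbb{R}^2$ we write
$\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ for the eigenvalues of
\begin{equation*}
  -\Delta u_i=\lambda_i u_i,\qquad u_i\in H^1_0(\Omega),
\end{equation*}
repeated according to multiplicity. Eigenfunctions are taken to be
real, and the nodal line of $u_2$ is the closure of
$\{x\in\Omega: u_2(x)=0\}$.

Payne \cite[Conjecture 5]{Payne} predicted that this set meets
$\partial\Omega$ for every bounded domain $\Omega$. Melas \cite{Melas}
and Alessandrini \cite{Alessandrini} confirmed this for convex
domains, and a recent preprint of Chen--Long--Zhang \cite{CLZ} treats
all simply connected ones.

The first counterexample is due to
Hoffmann-Ostenhof--Hoffmann-Ostenhof--Nadirashvili \cite{HHN}. They
take a disk $B$ and a surrounding annulus $A$ with
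\begin{equation}
  \label{eq:order}
  \lambda_1(B)<\lambda_1(A)<\lambda_2(B)
\end{equation}
and connect them through $N$ small, equally spaced openings, where $N$
is sufficiently large. Fournais \cite{Fournais} showed that one may
take $N$ of order $10^9$. The question of how few holes are needed,
posed in \cite[Remark 3]{HHN}, led Dahne--G\'omez-Serrano--Hou
\cite{DGH} to a hexagon with 6 triangular holes, which they analysed
with finite elements and interval arithmetic. Freitas--Leylekian
\cite{FL} then obtained, without a computer, an example with one hole,
and from it examples with any larger number. They slide a thin handle
along a rectangle. This requires a two-parameter family of smoothed
domains, continuity of the pulled-back eigenfunctions in the sliding
parameter uniformly up to the boundary, and a topological study of
where the nodal line can end.

Here we give a direct proof of the main theorem of \cite{DGH}.

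\begin{theorem}
  \label{thm:main}
  There is a bounded Lipschitz domain in the plane with exactly 6
  holes such that $\lambda_2$ is simple and the nodal line of $u_2$ is
  a simple closed curve disjoint from the boundary.
\end{theorem}

\begin{remark}
  Only the proof is new. It does not reach the single hole of
  \cite{FL}, and unlike the domain of \cite{DGH}, ours contains a
  small parameter that we do not quantify.
\end{remark}

The idea is the following. Scale the domain so that $\lambda_2=1$. In
a ring where the Bessel function $J_0(r)$ does not vanish, the
quotient $w=u_2/J_0(r)$ obeys the maximum principle. We place the
holes in such a ring. The sign of $w$ on its outer circle is known
when the passages are narrow, and $w=0$ on the boundaries of the
holes. No information is needed on the inner circle: 6-fold symmetry
makes every value of $w$ there an average of values taken inside the
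ring. Hence $u_2$ has one sign in the whole ring, and the nodal line
is confined to the disk that the ring surrounds.

\subsection{Narrow passages and positive kernels}

The domain is that of \cite{HHN}, with passages of positive length as
in Kennedy \cite{Kennedy}, and with $\lambda_1(A)$ chosen near the top
of the range \eqref{eq:order}. The limit of narrow passages is a
standard case of domain perturbation \cite{Daners03}. Dividing by a
nonvanishing solution is a classical way to recover the maximum
principle \cite[Chapter 2]{PW}, and the final appeal to Courant's
theorem is the same as in \cite[Section 6]{DGH}.

What we add is the averaging property, Lemma \ref{lem:average}, and
its use in place of a boundary condition. The lemma rests on the
classical positivity of cosine series with convex coefficients
\cite[Chapter V, \S1]{Zygmund}. Daners \cite{Daners14} used related
Fourier arguments to study positivity of the Dirichlet-to-Neumann
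semigroup of the disk above the first eigenvalue.

Besides textbook facts on Sobolev spaces, elliptic equations \cite{GT}
and Bessel's equation, we use without proof only Courant's theorem,
that $u_2$ has at most two nodal domains \cite[Chapter VI]{CH}, and
the values \cite[Table 9.5]{AS}
\begin{equation}
  \label{eq:zeros}
  j_{0,1}=2.40\ldots,\qquad j_{1,1}=3.83\ldots,\qquad j_{0,2}=5.52\ldots,
\end{equation}
where $j_{m,i}$ is the $i$-th positive zero of $J_m$.

Section \ref{sec:domain} defines the domain and Section
\ref{sec:separating} identifies its second eigenvalue. Section
\ref{sec:circles} proves the averaging property, and Section
\ref{sec:nodal-line} deduces Theorem \ref{thm:main}.

\section{Choosing the domain}
\label{sec:domain}

We use polar coordinates and write $D_\rho=\{r<\rho\}$ and
$C_\rho=\{r=\rho\}$. A function is called \emph{6-fold symmetric} if
it is invariant under the rotation by $\pi/3$ about the origin.

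Let $\varphi$ solve $\varphi''+\varphi'/r+\varphi=0$ with
$\varphi(4)=0$ and $\varphi'(4)=1$. By Sturm's separation theorem its
zeros interlace with those of $J_0$, so it has a first zero $R>4$, and
$R>j_{0,2}>5$. Put
\begin{equation*}
  B=D_{3.8},\qquad A=\{4<r<R\},\qquad \Omega_0=B\cup A .
\end{equation*}
The function $\varphi(r)$ is a positive Dirichlet eigenfunction of
$A$, so $\lambda_1(A)=1<\lambda_2(A)$. Moreover
$\lambda_1(B)=(j_{0,1}/3.8)^2<1<(j_{1,1}/3.8)^2=\lambda_2(B)$.
Therefore
\begin{equation}
  \label{eq:limit-spectrum}
  \lambda_1(\Omega_0)<\lambda_2(\Omega_0)=1<\lambda_3(\Omega_0),
\end{equation}
and the second eigenfunctions of $\Omega_0$ are the nonzero multiples
of $\varphi(r)\mathbf{1}_A$.

For $0<\varepsilon<\pi/6$ we connect $B$ to $A$ by six passages of
angular width $2\varepsilon$ (Figure \ref{fig:domain}):
\begin{equation*}
  \Omega_\varepsilon=D_R\setminus\bigcup_{j=0}^{5}
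  \Bigl\{3.8\le r\le 4,\ \ \frac{j\pi}{3}+\varepsilon\le\theta\le\frac{(j+1)\pi}{3}-\varepsilon\Bigr\}.
\end{equation*}
This is a connected Lipschitz domain with exactly 6 holes. In
particular its eigenfunctions are continuous up to the boundary and
vanish there \cite[Theorems 8.15 and 8.29]{GT}.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.36]
    \draw[thick] (0,0) circle (7.1);
    \foreach \t in {0,60,120,180,240,300}
      \fill[rotate=\t] (4:3.7) arc (4:56:3.7) -- (56:4.1) arc (56:4:4.1) -- cycle;
    \draw[dashed] (0,0) circle (2.5);
    \draw[dashed] (0,0) circle (5);
    \draw[thick,dotted] (0,0) circle (3.3);
    \node at (0,0) {$B$};
    \node at (0,6.05) {$A$};
  \end{tikzpicture}
  \caption{The domain, with the holes in black (not to scale). The
    maximum principle is applied between the dashed circles. Values of
    $w$ on the inner dashed circle are averages of its values on the
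    dotted one.}
  \label{fig:domain}
\end{figure}

\section{Separating the second eigenvalue}
\label{sec:separating}

\begin{lemma}
  \label{lem:limit}
  We have $\lambda_2(\Omega_\varepsilon)\le1$, and
  $\lambda_2(\Omega_\varepsilon)\to1$ as $\varepsilon\to0$. For all
  small $\varepsilon$ this eigenvalue is simple and has a 6-fold
  symmetric eigenfunction that is positive on $C_5$.
\end{lemma}

\begin{proof}
  Since $\Omega_0\subset\Omega_\varepsilon$, we have
  $\lambda_i(\Omega_\varepsilon)\le\lambda_i(\Omega_0)$ for all $i$.
  It suffices to prove the remaining claims along a subsequence of an
  arbitrary sequence $\varepsilon\to0$.

  Take $L^2$-orthonormal eigenfunctions $u_{i,\varepsilon}$,
  $i=1,2,3$, and extend them by zero. They are bounded in
  $H^1_0(D_R)$. Along a subsequence,
  $\lambda_i(\Omega_\varepsilon)\to\mu_i\le\lambda_i(\Omega_0)$ and
  $u_{i,\varepsilon}\to v_i$ weakly in $H_0^1(D_R)$ and strongly in
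  $L^2$. The $v_i$ vanish almost everywhere in $\{3.8<r<4\}$, so their
  traces on $C_{3.8}$ and $C_4$ vanish and $v_i\in H^1_0(\Omega_0)$.
  They are orthonormal and satisfy $-\Delta v_i=\mu_iv_i$ in
  $\Omega_0$, with $\mu_1\le\mu_2\le\mu_3$. This gives
  $\mu_i\ge\lambda_i(\Omega_0)$, and hence equality.

  By \eqref{eq:limit-spectrum}, $\lambda_2(\Omega_\varepsilon)$ tends
  to $1$ and is eventually simple. After a change of sign, $v_2$ is a
  positive multiple of $\varphi(r)$ in $A$. Both
  $u_{2,\varepsilon}-v_2$ and its Laplacian tend to zero in $L^2(A)$,
  so $u_{2,\varepsilon}\to v_2$ in $H^2_{\mathrm{loc}}(A)$ and hence
  uniformly on $C_5$. Thus eventually $u_{2,\varepsilon}>0$ on $C_5$.
  By simplicity the rotation by $\pi/3$ takes $u_{2,\varepsilon}$ to
  $\pm u_{2,\varepsilon}$, and positivity on $C_5$ excludes the minus
  sign.
\end{proof}

\section{Comparing two circles}
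\label{sec:circles}

From now on $a=\sqrt8$ and $b=\sqrt{14}$. By \eqref{eq:zeros},
\begin{equation}
  \label{eq:radii}
  j_{0,1}<a<b<3.8,\qquad\text{and}\qquad J_0<0\ \text{ on }[a,5].
\end{equation}

\begin{lemma}
  \label{lem:average}
  There is a continuous, positive, $2\pi$-periodic function $K$ of
  mean $1$ with the following property. If $u$ is a 6-fold symmetric
  solution of $\Delta u+u=0$ near $\overline{D_b}$, then $w=u/J_0(r)$
  satisfies
  \begin{equation*}
    w(a,\theta)=\frac1{2\pi}\int_0^{2\pi}K(\theta-s)\,w(b,s)\,ds .
  \end{equation*}
  In particular $\max_{C_a}w\le\max_{C_b}w$.
\end{lemma}

\begin{proof}
  We first check that the numbers $c_n=J_{6n}(a)/J_{6n}(b)$ are well
  defined and satisfy
  \begin{equation}
    \label{eq:halving}
    c_n>2c_{n+1}>0\qquad(n\ge0).
  \end{equation}
  The power series of the Bessel functions reads
  \begin{equation*}
    J_m(x)=\frac{(x/2)^m}{m!}\,E_m\Bigl(\frac{x^2}{4}\Bigr),\qquad
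    E_m(t)=\sum_{l\ge0}\frac{m!\,(-t)^l}{l!\,(m+l)!},
    \qquad\text{so}\qquad
    c_n=\Bigl(\frac47\Bigr)^{3n}\frac{E_{6n}(2)}{E_{6n}(7/2)} .
  \end{equation*}
  For $0<t\le7/2$ the terms with $l\ge1$ decrease in absolute value,
  so the partial sums lie alternately above and below $E_m(t)$. In
  particular $1-t/(m+1)\le E_m(t)\le1$. For $n\ge1$ this gives $c_n>0$
  and
  \begin{equation*}
    \frac{c_{n+1}}{c_n}\le\frac{(4/7)^3}{E_{6n}(2)\,E_{6n+6}(7/2)}
    \le\frac{64}{343}\cdot\frac75\cdot\frac{26}{19}<\frac12 .
  \end{equation*}
  For $n=0$ we keep a few more terms:
  \begin{align*}
    E_0(2)&\le1-2+1-\tfrac29+\tfrac1{36}=-\tfrac7{36},\\
    E_0(7/2)&\ge1-\tfrac72+\tfrac{49}{16}-\tfrac{343}{288}
              +\tfrac{2401}{9216}-\tfrac{16807}{460800}>-0.405,\\
    E_6(2)&\le1-\tfrac27+\tfrac1{28}=\tfrac34,\\
    E_6(7/2)&\ge1-\tfrac12+\tfrac7{64}-\tfrac{49}{3456}>0.59 .
  \end{align*}
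  Since $E_0(7/2)=J_0(b)<0$, it follows that
  \begin{equation*}
    c_0>\frac{7/36}{0.405}>0.48,\qquad
    c_1<\frac{64}{343}\cdot\frac{0.75}{0.59}<0.24,
  \end{equation*}
  which completes the proof of \eqref{eq:halving}.

  The $m$-th Fourier coefficient of $u(r,\cdot)$ solves Bessel's
  equation of order $|m|$ and is bounded at $r=0$, so it is a multiple
  of $J_{|m|}(r)$. By symmetry it vanishes unless $6$ divides $m$.
  Hence
  \begin{equation}
    \label{eq:convolution}
    u(a,\theta)=\frac1{2\pi}\int_0^{2\pi}P(\theta-s)\,u(b,s)\,ds,
    \qquad P(s)=\sum_{l\in\mathbb{Z}}c_{|l|}\,e^{6ils}.
  \end{equation}
  With $z=e^{6is}$ we have
  \begin{equation}
    \label{eq:fejer}
    P(s)=\sum_{n\ge0}(c_n-2c_{n+1}+c_{n+2})\,|1+z+\dots+z^n|^2 .
  \end{equation}
  Indeed, both series converge uniformly because $c_n\le2^{-n}c_0$,
  and for $l\ge0$ the coefficient of $z^{\pm l}$ on the right is
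  $\sum_{n\ge l}(n+1-l)(c_n-2c_{n+1}+c_{n+2})=c_l$. By
  \eqref{eq:halving} all terms in \eqref{eq:fejer} are nonnegative and
  the first is positive, so $P>0$. The mean of $P$ is
  $c_0=J_0(a)/J_0(b)$. Dividing \eqref{eq:convolution} by $J_0(a)$
  proves the lemma with $K=P/c_0$.
\end{proof}

\section{Trapping the nodal line and end of the proof}
\label{sec:nodal-line}

Fix $\varepsilon$ so small that Lemma \ref{lem:limit} applies and
$k=\sqrt{\lambda_2(\Omega_\varepsilon)}\le1$ satisfies $3.8k>b$. We
prove Theorem \ref{thm:main} for the dilated domain
$\Omega=k\,\Omega_\varepsilon$. It contains $\overline{D_b}$, and its
holes lie in $\{3.8k\le r\le4k\}$. Its second eigenvalue is simple and
equal to $1$, with a 6-fold symmetric eigenfunction $u$ that is
positive on $C_{5k}$.

The open set $U=\Omega\cap\{a<r<5k\}$ is connected and contains $C_b$.
Its boundary consists of $C_a$, $C_{5k}$ and the boundaries of the
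holes. By \eqref{eq:radii}, $J_0(r)<0$ on $\overline U$. So
$w=u/J_0(r)$ is continuous on $\overline U$, and since $u$ and
$J_0(r)$ solve the same equation,
\begin{equation*}
  \Delta w+2\,\frac{J_0'(r)}{J_0(r)}\,\partial_rw=0\qquad\text{in }U .
\end{equation*}
We have $w=0$ on the boundaries of the holes and $w<0$ on $C_{5k}$.
Thus $w$ is not constant, and $M=\max_{\overline U}w\ge0$. The strong
maximum principle gives $w<M$ in $U$, and in particular on $C_b$. By
Lemma \ref{lem:average}, $w<M$ on $C_a$ too. The maximum is therefore
attained on the boundary of a hole, so $M=0$. We conclude that $w<0$
on $C_a$, that is,
\begin{equation*}
  u>0\quad\text{on }C_a .
\end{equation*}
The mean of $u$ over $C_a$ is $u(0)J_0(a)$, so $u(0)<0$.

By Courant's theorem the sets $\{u<0\}$ and $\{u>0\}$ are connected.
The first contains the origin and misses $C_a$, so it lies in $D_a$.
On the connected set $\Omega\setminus\overline{D_a}$ the function $u$
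is then nonnegative, superharmonic and not identically zero, hence
positive. The nodal line is thus a compact subset of
$D_a\subset\Omega$, and it does not touch $\partial\Omega$.

It is a single simple closed curve for a standard reason (see for
instance \cite[Lemma 2.1]{CLZ}), which we recall. Suppose that $u$ and
$\nabla u$ both vanish at a point $p\in\Omega$. As $u$ is analytic,
its Taylor series at $p$ starts with a nonzero homogeneous harmonic
polynomial of degree at least $2$. So there are four short segments
issuing from $p$ on which $u$ has the signs $+,-,+,-$, in cyclic
order. Joining the two positive segments within $\{u>0\}$ yields a
Jordan curve through $p$ that separates the two negative ones,
although $\{u<0\}$ is connected. Hence $\nabla u\ne0$ on the nodal
line, which is therefore a finite union of disjoint analytic Jordan
curves in $D_a$. There is exactly one, because there are exactly two
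nodal domains. Theorem \ref{thm:main} is proved. \qed

\end{document}
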